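\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fl}{\mathfrak{l}}
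\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Nm}{\operatorname{N}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\Lk}{\operatorname{Lk}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[The Integral Geometric Theta Correspondence]
{The Integral Geometric Theta Correspondence for Hilbert Modular Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In \cite{FM}, Funke and Millson extended the theta lift of Kudla and Millson from compact cycles to relative cycles on a Hilbert modular surface. In this paper we prove a converse to their main theorem for the surfaces of Hirzebruch and Zagier \cite{HZ}. After inverting $6$ and the discriminant, we determine exactly which modular forms are lifts of integral cycles. The only obstruction is a congruence, and it is given by linking numbers in the Borel-Serre boundary.

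\subsubsection*{The lift of Funke-Millson}

Let $p\equiv 1\pmod 4$ be a prime and let $K=\Q(\sqrt p)$, with ring of integers $\OO$, class number $h$, fundamental unit $\eps$ and quadratic character $\chi$. Put $\G=\mathrm{PSL}_2(\OO)$ and $X=\G\backslash\h^2$, and let $\Xb$ be the Borel-Serre compactification. The Hirzebruch-Zagier curve $C_n$ is a relative cycle in $\Xb$. Its boundary bounds a rational chain $A_n$ in $\partial\Xb$, normalized so that on each boundary component the area form of the torus fibers has integral zero over $A_n$. The capped cycle is $C_n^c=C_n-A_n$.

For a ring $A\subset\Q$ let $M^+(A)$ be the module of forms $\sum a_nq^n$ in $M_2(\G_0(p),\chi)$ with all $a_n\in A$ and with $a_n=0$ whenever $\chi(n)=-1$. The main theorem of \cite{FM} gives a map
\[
\La^c:H_2(\Xb,\partial\Xb;\Q)\longrightarrow M^+(\Q),\qquad a_n(\La^c(C))=C_n^c\cdot C\quad(n\geq1).
\]
Because the caps are only rational, the lift of an integral cycle may have denominators.

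\subsubsection*{The main results}

Throughout we write $R=\Z[1/6p]$. We begin with compact cycles.

\begin{theorem}\label{intro-onto} (Theorem~\ref{onto})
The lift maps $H_2(X,R)$ onto $M^+(R)$.
\end{theorem}

Let $\calT$ be the torsion subgroup of $H_1(\partial\Xb,R)$. It contains the classes $\partial C_n$ and carries the linking form $\Lk:\calT\times\calT\to\Q/R$. Our main result is

\begin{theorem}\label{intro-main} (Theorem~\ref{main})
Let $a_1,a_2,\dots$ be rational numbers. There is a class $C\in H_2(\Xb,\partial\Xb;R)$ with $C_n^c\cdot C=a_n$ for all $n$ if and only if
\begin{enumerate}
\item[(i)] the $a_n$ are the Fourier coefficients of a form in $M^+(\Q)$, and
\item[(ii)] there is $\g\in\calT$ with $a_n\equiv\Lk(\partial C_n,\g)\pmod R$ for all $n$.
\end{enumerate}
Moreover,
\[
\La^c\left(H_2(\Xb,\partial\Xb;R)\right)/M^+(R)\;\simeq\;\left(R/(\tr\eps)R\right)^h.
\]
\end{theorem}

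So $\tr\eps$ is the exact denominator over $R$ of the generating series of the capped cycles. For $p=29$ the quotient is $\Z/5$, and for $p=229$ it is $(\Z/5)^3$.

One would like to have these statements over $\Z$, with $X$ treated as an orbifold. We do not prove this: the primes $2$, $3$ and $p$ remain open. We also do not treat the other discriminants and levels allowed in \cite{FM}.

\subsubsection*{Relation to the work of Zagier and of Tilouine and Urban}

With complex coefficients, Theorem~\ref{intro-onto} was conjectured in \cite{HZ} and proved by Zagier \cite{Za}. This shows that the integral cokernel is finite but does not locate its prime divisors. The converse theorem of Bruinier \cite{Br} for Borcherds products likewise holds up to powers. In dual terms, Theorem~\ref{intro-onto} says that the $C_n$ span a direct summand of $H^2(X,R)$.

The closest integral results are those of Tilouine and Urban \cite{TU}. They prove period relations for quadratic base change conjectured by Hida, see also \cite{DHI}, using non-vanishing of $L$-values modulo $\ell$. They assume trivial Nebentypus and a residual Galois representation which is irreducible over $K$. Here the Nebentypus is non-trivial, and we make no assumption on the residual representations. The second point is essential for the capped cycles, since the boundary contributes only where the representation is reducible over $K$. The primes dividing $\tr\eps$ are the dihedral primes of Shimura \cite{Sh} and Hida \cite{Hi}, and Theorem~\ref{intro-main} gives them a topological meaning.

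\subsubsection*{Borcherds products modulo $\ell$}

If Theorem~\ref{intro-onto} fails at a prime $\ell$, then there is a rational function $F$ on $X$ whose divisor is special modulo $\ell$, but which is not a Borcherds product times an $\ell$-th power. We rule this out one system of Hecke eigenvalues at a time.

For non-ordinary systems we use the exponents of $F$ if $\ell$ splits in $K$, and supersingular curves in two different characteristics if $\ell$ is inert. For ordinary systems the exponents are the coefficients of a function $g$ on an Artin-Schreier cover of a modular curve. The logarithm of Dwork and Coleman turns $F$ into a holomorphic Hilbert modular form modulo $\ell$, and a modularity lifting theorem then forces the cover to split. The series $g$ is an analogue modulo $\ell$ of the mock modular forms of \cite{GKO}, and the last step is related to the companion forms of Gross \cite{Gr}.

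\section{The Hilbert modular surface and forms of Nebentypus}

\subsection{The surface and its special cycles}

We write $x\mapsto x'$ for the conjugation of $K$. Recall that $\eps\eps'=-1$ and that $h$ is odd. Let $L=\Z^2\oplus\OO$, with quadratic form $Q(a,b,\mu)=pab+\mu\mu'$. The divisor $C_n$ on $X$ is the one whose pullback to $\h^2$ is the sum of the curves
\[
a\sqrt p\,z_1z_2+\mu z_2-\mu'z_1+b\sqrt p=0,
\]
taken over the vectors with $Q=n$ modulo $\pm1$. It is empty if $\chi(n)=-1$.

The orders of the isotropy groups are units in $R$, so Poincar\'e duality holds on $\Xb$ over $R$. By Serre \cite{Se} the abelianization of $\G$ is a finite congruence quotient. Hence its order is of the form $2^a3^b$, and $H_1(X,R)=0$.

For a fractional ideal $\fb$ with trace dual $\fb^\vee$, the lattices $\OO z+\fb^\vee\subset\C^2$ give another uniformization of $X$ by $\h^2$. Functions then have expansions at infinity in $q^\nu=e^{2\pi i(\nu z_1+\nu'z_2)}$, $\nu\in\fb$. Since every narrow ideal class has a unique square root, the cusps of $X$ correspond in this way bijectively to the ideal classes.

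We let $\calX$ be the moduli stack over $\Z[1/p]$ of principally polarized abelian surfaces with multiplication by $\OO$. It is smooth with geometrically irreducible fibers \cite{Ra}, and it gives $X$ a model over $\Q$. The $C_n$ are defined over $\Q$, and we write $\calC_n$ for their closures in $\calX$.

\subsection{Modular forms modulo $\ell$}

We fix a prime $\ell\nmid6p$. A bar on a module denotes reduction modulo $\ell$. We write $\kappa$ for the $\ell$-adic cyclotomic character and $\omega$ for its reduction. On Laurent series we have the operators $\theta=q\,d/dq$, $V_r\sum a_nq^n=\sum a_nq^{rn}$ and $U_r\sum a_nq^n=\sum a_{rn}q^n$. We put $U=U_\ell$ and $V=V_\ell$. A series has \emph{sign} $\pm$ if $a_n=0$ whenever $\chi(n)=\mp1$.

By a \emph{form} we mean a weakly holomorphic modular form for $\G_0(p)$ with character $\chi$ and $\ell$-integral coefficients. Every form is uniquely a sum of two forms of opposite signs. If a form has a sign, then its expansion at the cusp $0$ is $\pm\sum a_{pn}q^n$ times a power of $\sqrt p$, see \cite{BB}. As $\ell\geq5$, the modular stacks involved are tame. So every regular function of character $\chi$ on $Y_1(p)_{\F_\ell}$ is the reduction of a form of weight $0$, and a form of weight $k\geq2$ whose reduction has no poles is congruent to a holomorphic one.

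\begin{lemma}\label{qp}
Let $f$ be the reduction of a form of weight $k$.
\begin{enumerate}
\item[(i)] If $f$ is a series in $q^p$, then $f=0$.
\item[(ii)] If $f$ has a sign, then it lifts to a form of that sign. If in addition $f$ is a power series, then it lifts to a holomorphic form for $k\geq2$, and it vanishes for $k=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), $f(q^{1/p})$ is a modular form on the connected curve $X(p)_{\overline{\F}_\ell}$. It is fixed by the lower unipotent subgroup of $\mathrm{SL}_2(\F_p)$, and by the $q$-expansion principle also by the upper one. So it is fixed by the diagonal matrices, which act through $\chi\neq1$. For (ii), apply (i) to the component of opposite sign and use the expansion at $0$.
\end{proof}

Let $M=M^+\oplus M^-$ be the module of holomorphic forms of weight $2$ over $\Z_{(\ell)}$, and let $H=H^+\oplus H^-$ be its dual. We regard the Fourier coefficients $a_n$ as elements of $H^\pm$.

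\begin{lemma}\label{span}
Let $\Sigma$ be a finite set of primes. The $a_r$ with $r\notin\Sigma$ prime and $\chi(r)=\pm1$ span $H^\pm$.
\end{lemma}

\begin{proof}
We may assume $\ell,p\in\Sigma$. The $\Z_\ell$-algebra generated by the $T_r$, $r\nmid\ell p$, carries a continuous two-dimensional Galois pseudocharacter $t$ with $t(\Fr_r)=T_r$. It satisfies
\begin{equation}\label{trace}
t(\delta)t(\g)=t(\delta\g)+\det(\delta)\,t(\delta^{-1}\g),
\end{equation}
and $\det$ has scalar values. By Chebotarev's theorem the algebra is therefore spanned by the $T_r$ with $r\notin\Sigma$. Suppose that $f\in\overline M{}^\pm$ is killed by the given functionals. Then $a_r(f)=0$ for all $r\notin\Sigma$, so $a_n(f)=0$ for all $n$ prime to $\ell p$. By Lemma~\ref{qp}, $\theta f=0$. Since $\theta$ is injective in weights $1,\dots,\ell-2$ \cite{Ka1}, we get $f=0$.
\end{proof}

Let $\T$ be the algebra generated by the $T_r$, $r\neq p$, acting on $\overline H$. By Lemma~\ref{span}, $\overline H$ is free over $\T$ with generator $a_1$. Thus $\T=\T^+\oplus\T^-$, where $\T^\pm$ contains all $T_r$ with $\chi(r)=\pm1$ and is spanned by those with $r\notin\Sigma$.

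A maximal ideal $\fn$ of $\T^+$ comes from an eigenform $f$. We call $\fn$ \emph{ordinary} if $T_\ell^2\notin\fn$. We will use the theorems of Deligne and Fontaine on the residual representation $\bar\rho_f$ at $\ell$, see \cite{Ed}, Theorems~2.5 and~2.6. For an ordinary eigenform of weight $k$, one constituent is unramified with Frobenius eigenvalue $a_\ell(f)$, and the other is $\omega^{k-1}$ on inertia. For a non-ordinary eigenform of weight $2$ the local representation is irreducible, and inertia acts by the two fundamental characters of level two.

\subsection{Principal parts}

Let $W=W^+\oplus W^-$ be the module of forms of weight $0$. Let $P^\pm$ be the space of polynomials $c=\sum c_nq^{-n}$ over $\F_\ell$ with $n>0$ and $\chi(n)=\pm1$, and put
\[
[c]=\sum c_na_n\in\overline H{}^\pm.
\]
For a prime $r\neq p$ the operator $\tau_r=V_r+\chi(r)rU_r$ preserves $W$, and $[\tau_rc]=T_r[c]$. Modulo $\ell$ we have $\tau_\ell=V$.

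\begin{lemma}\label{duality}
Let $c\in P^\pm$ and $c_0\in\F_\ell$. If $c+c_0+O(q)$ lies in $\overline W{}^\pm$, then $[c]=-2c_0a_0$. Conversely, if $[c]=0$, then there is a unique $m=c+O(q)$ in $\overline W{}^\pm$. It has a lift to $W^\pm$ with integer coefficients which has no terms $q^{-n}$ with $n\geq0$, $p\mid n$.
\end{lemma}

\begin{proof}
By \cite{BB}, Theorem~6, a rational polynomial $\sum_{n\geq0}c_nq^{-n}$ of sign $\pm$ is the non-positive part of an element of $W^\pm\otimes\Q$ if and only if $\sum\tilde c_na_n$ vanishes on $M^\pm$. Here $\tilde c_n=2c_n$ if $p\mid n$, and $\tilde c_n=c_n$ otherwise. This gives the first claim. If $[c]=0$, then by Lemma~\ref{span} we can lift $c$ to such a polynomial over $\Z_{(\ell)}$, supported on $\chi(n)=\pm1$. Lemma~\ref{qp}(ii) shows that the resulting modular function is $\ell$-integral and that $m$ is unique. Its denominators are bounded, and we clear them by an integer congruent to $1$ modulo $\ell$.
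\end{proof}

\section{Capped special cycles and the linking form of Sol}

The boundary component $e'(\fb)$ is a bundle over a circle with fiber $\R^2/\fb^\vee$ and monodromy $\eps^2$. Let $a_\fb$ be its zero section. Since $\eps^2-1=\eps\tr\eps$, the Wang sequence and Poincar\'e duality give
\[
H_1(\partial\Xb,R)=\calT\oplus\bigoplus_{[\fb]}Ra_\fb,\qquad \calT\simeq\bigoplus_{[\fb]}\fb\otimes R/(\tr\eps).
\]
Here the boundary of the curve $q^\nu=1$, for $\nu\in\fb$ with $\nu>0>\nu'$, corresponds to the class of $\nu$.

\begin{proposition}\label{congruence}
Let $C\in H_2(\Xb,\partial\Xb;R)$, and let $\g$ be the component of $\partial C$ in $\calT$. Then, with a suitable orientation of $\partial\Xb$,
\[
C_n^c\cdot C\equiv-\Lk(\partial C_n,\g)\pmod R.
\]
\end{proposition}

\begin{proof}
Modulo $R$ the chain $A_n$ is a cycle, and $C_n^c\equiv-A_n$. So $C_n^c\cdot C\equiv-A_n\cdot\partial C$. By definition $A_n\cdot\g=\Lk(\partial C_n,\g)$, and it remains to show $A_n\cdot a_\fb\equiv0$.

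The second rational homology of $e'(\fb)$ is spanned by the fiber. Hence any two normalized caps are homologous. The involution $j(z_1,z_2)=(-\bar z_1,-\bar z_2)$ preserves the orientation of $\Xb$ and takes $C_n$ to $-C_n$. It acts by $-1$ on the fibers, so it preserves their area form and fixes $a_\fb$. Thus $-jA_n$ is again a normalized cap, and $2A_n\cdot a_\fb\equiv0$. But $\Q/R$ has no $2$-torsion.
\end{proof}

\begin{proposition}\label{boundaryspan}
The classes $\partial C_n$ generate a subgroup of $\calT$ isomorphic to $(R/(\tr\eps))^h$.
\end{proposition}

\begin{proof}
The involution $s(z_1,z_2)=(z_2,z_1)$ preserves each $C_n$. It acts on $\calT$ by $(\fb,\nu)\mapsto(\fb',-\nu')$, so it anticommutes with multiplication by $\sqrt p$. Hence $\calT=\calT^s\oplus\sqrt p\,\calT^s$, and $\calT^s\simeq(R/(\tr\eps))^h$. We claim that the $\partial C_n$ generate $\calT^s$.

For a split prime $r\OO=\fr\fr'$ the curve $C_r$ has two branches at the cusps, which are interchanged by $s$, see \cite{vdG}, Chapter~V. One of them is $q^\nu=1$ at the cusp $\fb$, where $\fb\fr=\nu\OO$ and $\nu>0>\nu'$. So $\partial C_r=(1+s)(\fb,\nu)$. Every ray class contains primes of degree one. Therefore, as $r$ varies, $\nu$ runs through all generators of each of the $\OO$-modules $\fb\otimes R/(\tr\eps)$. These generate $\calT$ as a group, since its order is odd. Finally $(1+s)\calT=\calT^s$.
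\end{proof}

\section{The image of the lift}

By Lemma~\ref{span}, a form in $M^+(\Q)$ lies in $M^+(R)$ as soon as $a_n\in R$ for $n\geq1$. In particular $\La^c$ maps $H_2(X,R)$ into $M^+(R)$.

\begin{theorem}\label{onto}
We have $\La^c(H_2(X,R))=M^+(R)$.
\end{theorem}

The proof occupies the remaining sections. We first deduce the main result.

\begin{theorem}\label{main}
The image of $H_2(\Xb,\partial\Xb;R)$ under $\La^c$ consists of those $f\in M^+(\Q)$ for which there is $\g\in\calT$ with $a_n(f)\equiv\Lk(\partial C_n,\g)\pmod R$ for all $n\geq1$. Its quotient by $M^+(R)$ is isomorphic to $(R/(\tr\eps))^h$.
\end{theorem}

\begin{proof}
The condition is necessary by Proposition~\ref{congruence}. Suppose it holds. Since $H_1(X,R)=0$, there is a relative class $C$ with $\partial C=-\g$. Then $f-\La^c(C)$ lies in $M^+(R)$, and by Theorem~\ref{onto} it is the lift of a compact cycle. The linking form is perfect, so the quotient is dual to the group in Proposition~\ref{boundaryspan}.
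\end{proof}

Let $\fK\subset\overline H{}^+$ be the annihilator of the image of $H_2(X,\Z_{(\ell)})$ in $\overline M{}^+$. By Nakayama's lemma, Theorem~\ref{onto} asserts that $\fK=0$ for every $\ell\nmid6p$.

\section{Kummer theory and Borcherds products}

\subsection{The functions $F_c$}

For $c\in P^+$ let $D(c)=\sum c_nC_n$, a divisor modulo $\ell$.

\begin{lemma}\label{kummer}
We have $[c]\in\fK$ if and only if there is $F_c\in\Q(X)^\times$ with $\dv F_c\equiv D(c)\pmod\ell$. The function $F_c$ is unique up to constants and $\ell$-th powers.
\end{lemma}

\begin{proof}
Let $X^\circ$ be the smooth locus. The condition $[c]\in\fK$ says that $D(c)$ vanishes in $H^2(X,\F_\ell)=H^2(X^\circ,\F_\ell)$. By the Kummer sequence this means that an integral lift of $D(c)$ is divisible by $\ell$ in $\Pic(X^\circ_{\overline\Q})$. This group has no $\ell$-torsion, because $\Hom(\G,\F_\ell)=0$. So the quotient by $\ell$ is a Galois invariant class. The units on $X^\circ$ are constant, and $X^\circ$ has rational points on $C_1$. Hence $\Pic(X^\circ)$ is the group of Galois invariant classes, and both claims follow.
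\end{proof}

The Hecke correspondence $T(\fr)$ of a prime ideal $\fr$ acts on divisors, and by the norm on $\Q(X)^\times$. On special divisors, with integer coefficients, one has
\begin{equation}\label{heckeC}
T(\fr)D(c)=\begin{cases}D(\tau_rc)&\text{if } r\OO=\fr\fr' \text{ is split},\\ D((\tau_r^2+2r)c)&\text{if } r\OO=\fr \text{ is inert},\end{cases}
\end{equation}
see \cite{vdG}, Chapter~VI. By Lemmas~\ref{span} and~\ref{kummer}, $\fK$ is therefore a $\T^+$-submodule. With $T(\ell\OO)=\prod_{\fl\mid\ell}T(\fl)$ we can take
\[
F_{\tau_rc}=T(\fr)F_c\quad(r\text{ split}),\qquad F_{V^2c}=T(\ell\OO)F_c.
\]

Fix positive reals $y_1,y_2$ with $y_1/y_2\notin K$, and put $\langle\nu\rangle=\nu y_1+\nu'y_2$. If $[c]=0$, take an integral lift $m$ as in Lemma~\ref{duality}. Its Borcherds product $\Psi(m)$ has weight $0$, divisor $\sum_{n>0}a_{-n}(m)C_n$, and at the cusp $\OO$ the expansion
\begin{equation}\label{product}
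\Psi(m)=\text{const}\cdot q^{\varrho}\prod_{\nu\in\OO,\ \langle\nu\rangle>0}(1-q^\nu)^{\tilde a_{\nu\nu'}(m)},
\end{equation}
see \cite{Bo} and \cite{BB}, Theorem~9. We kill its character by multiplying $m$ by an integer congruent to $1$ modulo $\ell$. For a suitable constant we then have $\Psi(m)\in\Q(X)$, and we can take $F_c=\Psi(m)$.

\subsection{Logarithmic expansions}

Consider the series $\sum_{\nu\in\fb}x_\nu q^\nu$ over $\Z_\ell$ having only finitely many terms with $\langle\nu\rangle$ below any given bound. Let $\calN_\fb$ be the $\ell$-adic completion of this ring. It is a discrete valuation ring with uniformizer $\ell$, and $V:q^\nu\mapsto q^{\ell\nu}$ lifts the Frobenius.

Let $F\in\Q(X)^\times$. We always scale $F$ to be a unit at the generic point of $\calX_{\F_\ell}$. By the $q$-expansion principle it has expansions $F_\fb\in\calN_\fb^\times$, and $F_{\ell\fb}=VF_\fb$. Define
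\[
\calL(F_\fb)=\frac1\ell\log\frac{VF_\fb}{F_\fb^\ell}\in\calN_\fb,\qquad \Theta q^\nu=\tfrac12(\nu+\nu')q^\nu.
\]
For an integral ideal $\fa$ and $\fb=\fa^{-1}$, let $b_F(\fa)$ and $l_F(\fa)$ be the coefficients of $q^1$ in $-\Theta F_\fb/F_\fb$ and in $\calL(F_\fb)$. We set both equal to zero on non-integral ideals. They are additive in $F$ and vanish for constant $F$. From $\Theta\calL(F_\fb)=(V-1)(\Theta F_\fb/F_\fb)$ we get
\begin{equation}\label{lb}
l_F(\fa)=b_F(\fa)-\ell^{-1}b_F(\fa/\ell)\in\Z_\ell.
\end{equation}
In particular $l_{F_c}$ modulo $\ell$ depends only on $c$.

Listing the $\OO$-lattices which contain $\OO z+\fb^\vee$ with quotient $\OO/\fr$ gives
\[
(T(\fr)F)_\fb(z)=F_{\fb\fr}(z)\prod_{x\in\fb^\vee/\fr\fb^\vee}F_{\fb/\fr}(z+x).
\]
Hence for every prime $\fr$ and every integral $\fa$,
\begin{equation}\label{heckeb}
b_{T(\fr)F}(\fa)=b_F(\fa/\fr)+\Nm\fr\cdot b_F(\fa\fr).
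\end{equation}
For Borcherds products we have
\begin{equation}\label{exponents}
l_{\Psi(m)}(\ell^j\OO)=a_{\ell^{2j}}(m),\qquad b_{\Psi(m)}(\fr)=a_r(m)\quad(r\OO=\fr\fr'\text{ split}).
\end{equation}
The first formula is read off from \eqref{product}. The second follows from its case $j=0$ and \eqref{heckeb}, since $T(\fr)\Psi(m)$ and $\Psi(\tau_rm)$ have the same divisor.

\subsection{Non-ordinary classes at a split prime}

\begin{lemma}\label{frobenius}
Let $c\in P^{\chi(\ell)}$ and suppose $m=Vc+O(q)$ lies in $\overline W{}^+$. If $a_r(m)=0$ for all split primes $r\neq\ell$, then $[c]=0$.
\end{lemma}

\begin{proof}
The series $\theta m$ is the reduction of a form of weight $2$. It has sign $+$ and no pole, so it lies in $\overline M{}^+$. By Lemma~\ref{span} it vanishes. So $m$ is the $\ell$-th power of a regular function $m_1=c+O(q)$ of character $\chi$ on $Y_1(p)_{\F_\ell}$. It has sign $\chi(\ell)$, and Lemma~\ref{duality} applies.
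\end{proof}

\begin{proposition}\label{split}
Suppose $\ell$ splits in $K$. If $\la\in\fK$ and $T_\ell\la=0$, then $\la=0$.
\end{proposition}

\begin{proof}
Write $\la=[c]$ and let $\fl\mid\ell$. As $[Vc]=0$, there is $m=Vc+O(q)$ in $\overline W{}^+$, and $T(\fl)F_c$ equals the corresponding Borcherds product up to a constant and an $\ell$-th power. For split $r\neq\ell$ we get from \eqref{exponents}, \eqref{heckeb} and \eqref{lb}
\[
a_r(m)\equiv b_{T(\fl)F_c}(\fr)=\ell\,b_{F_c}(\fr\fl)=\ell\,l_{F_c}(\fr\fl)\equiv0.
\]
Now apply Lemma~\ref{frobenius}.
\end{proof}

\section{Supersingular curves}

\subsection{Definite theta series}

Let $\mathcal G$ be the genus of positive definite quaternary lattices which are isometric to $L$ at the primes other than $p$, and at $p$ to $L$ scaled by a non-residue. For $L'\in\mathcal G$ the theta series $\vartheta_{L'}$ lies in $M^-$. We need the following consequence of the work of Kudla-Rapoport \cite{KR} and Terstiege \cite{Te}.

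\begin{proposition}\label{KRT}
Let $r$ be an odd inert prime. Each component $Z$ of the supersingular locus of $\calX_{\overline\F_r}$ is the image of a projective line $\mathbb P_Z$ and has an associated lattice in $\mathcal G$, with theta series $\vartheta_Z$. Every class in $\mathcal G$ occurs, and the following hold.
\begin{enumerate}
\item[(i)] For a split prime $n$, the degree of $\calC_n$ on $\mathbb P_Z$ is $\frac12a_{rn}(\vartheta_Z)$.
\item[(ii)] For $r\nmid n$, the special fiber of $\calC_{rn}$ is $\sum_Z\frac12a_n(\vartheta_Z)Z$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mathbb V$ be the positive definite space isometric to $L\otimes\Q$ at all primes except $r$. By the uniformization theorem, see \cite{Te}, Section~2, the components are the images of lines $\mathbb P_{g,\La}$. Here $g$ is an element of $\mathrm{GSpin}(\mathbb V)$ over the finite adeles away from $r$, and $\La$ is a vertex of the tree of $\mathrm{PGL}_2(\Q_{r^2})$, that is, a lattice in $\mathbb V_r$ which is self-dual for $Q/r$. Let $L'\subset\mathbb V$ be the lattice equal to $gL$ away from $r$ and to $\La$ at $r$, with the form $Q/r$. These lattices exhaust $\mathcal G$.

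Near $\mathbb P_{g,\La}$ the divisor $\calC_n$ is the sum of the relative divisors $Z(x)$, over the $\pm x\in\mathbb V$ with $Q(x)=n$ which lie in $gL$ away from $r$. We use \cite{Te}, Theorem~0.2.

If $Q(x)$ has valuation $1$, then the special fiber of $Z(x)$ is the reduced union of the lines whose vertices are fixed by the reflection in $x$. These are the $\La$ containing $x$. Ordinary points have no special endomorphisms of odd valuation, and all other points are supersingular. This gives (ii).

If $Q(x)$ is a unit, then $Z(x)$ meets the supersingular locus in a single point. It lies on the two lines whose vertices are adjacent and interchanged by the reflection. These are the $\La$ containing $rx$. The intersection with each line is transversal. Indeed, $\calC_n$ is a Hecke translate of $\calC_1$, and on $\calC_1$ both partial Hasse invariants restrict to the Hasse invariant of the elliptic curve, which has simple zeros. This gives (i).
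\end{proof}

\begin{lemma}\label{killtheta}
Every $\la\in\fK$ vanishes on $T_r\vartheta_{L'}$, for all odd inert primes $r$ and all $L'\in\mathcal G$. In particular $a_0\notin\fK$.
\end{lemma}

\begin{proof}
Write $\la=[c]$ with $c$ supported on split primes. The special fiber of $\calX_{\Z_{(r)}}$ is irreducible, so by Lemma~\ref{kummer} the line bundle of $\sum c_n\calC_n$ on it is an $\ell$-th power. By (i), its degree on $\mathbb P_Z$ is $\frac12\la(T_r\vartheta_Z)$ modulo $\ell$. For the last claim note that $a_0(T_r\vartheta_{L'})=1-r$, and choose $r\not\equiv1\pmod\ell$.
\end{proof}

\subsection{Non-ordinary classes at an inert prime}

\begin{proposition}\label{inert}
Suppose $\ell$ is inert in $K$. If $\la\in\fK$ is killed by a non-ordinary maximal ideal $\fn$, then $\la=0$.
\end{proposition}

\begin{proof}
We first find an odd inert prime $r$ with $T_r^2\notin\fn$. If there were none, the representation $\bar\rho_f$ attached to $\fn$ would be induced from a character of $K$. This character would be unramified at the finite places other than $\ell$, and by Fontaine's theorem it would be faithful on $(\OO/\ell)^\times$. It is trivial on the totally positive unit $\eps^2$. So $\eps\equiv\pm1\pmod\ell$, which contradicts $\eps\eps'=-1$.

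Put $\mu=T_r\la\in\overline H{}^-$. It suffices to show $\mu=0$. By Lemma~\ref{killtheta}, $\mu$ kills all $\vartheta_{L'}$. The element $T_\ell T_r$ of $\T^+$ has its square in $\fn$, so $T_\ell\mu=0$. Write $\mu=[c]$ with $c$ supported on inert primes other than $\ell$. Take $m=Vc+O(q)$ in $\overline W{}^+$, and let $\overline\Psi$ be the restriction of the corresponding Borcherds product to $\calX_{\overline\F_\ell}$. By Proposition~\ref{KRT}(ii), now in characteristic $\ell$,
\[
\dv\overline\Psi\equiv\sum_Z\tfrac12\mu(\vartheta_Z)Z=0\pmod\ell.
\]
So $d\overline\Psi/\overline\Psi$ is a regular $1$-form. Its two components are Hilbert modular forms modulo $\ell$ of weights $(2,0)$ and $(0,2)$.

By \cite{DK}, Corollary~1.2, a non-zero Hilbert modular form modulo $\ell$ is a product of partial Hasse invariants and a form of weight $(k_1,k_2)$ with $\ell k_1\geq k_2$ and $\ell k_2\geq k_1$. The partial Hasse invariants have total weight $\ell-1>2$, so both components vanish. Thus $d\overline\Psi=0$. By \eqref{exponents}, $a_{r'}(m)=0$ for all split primes $r'$, and Lemma~\ref{frobenius} gives $\mu=0$.
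\end{proof}

\section{Ordinary pseudocharacters}

In this section we establish the lifting theorem needed for ordinary classes. For irreducible residual representations it is due to Wiles and Taylor-Wiles. For reducible ones, results of this kind are proved in \cite{WWE} under hypotheses on class groups. We cannot make such hypotheses, so we give a proof. It uses a depth computation for modules of semi-invariants of the kind found in \cite{St}.

Let $G$ be the Galois group over $\Q$ of the maximal extension of $K$ unramified outside $\ell\infty$, and let $G_K\subset G$ be the kernel of $\chi$. Fix decomposition and inertia groups $G_\ell\supset I_\ell$ at $\ell$, a Frobenius element $\Fr$, and $\iota\in I_\ell$ with $\kappa(\iota)=-1$. Put $e=(1+\iota)/2$.

Let $B$ be a finite $\F_\ell$-algebra and $t:G\to B$ a continuous two-dimensional pseudocharacter of determinant $\chi\omega^{-1}$, extended linearly to $B[G]$. We call $t$ \emph{ordinary} if
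\begin{equation}\label{ord}
t\left(\g\,(\sigma-\omega^{-1}(\sigma))(\sigma'-1)\right)=0\qquad(\g\in G,\ \sigma,\sigma'\in I_\ell).
\end{equation}
In that case $(\sigma-\omega^{-1}(\sigma))(\sigma'-1)=0$ in the faithful quotient $S=B[G]/\ker t$. Taking $\sigma$ or $\sigma'$ equal to $\iota$, we see that $e$ is an idempotent of trace $1$ in $S$ and that
\[
e\sigma=e,\qquad\sigma(1-e)=\omega^{-1}(\sigma)(1-e),\qquad e\delta(1-e)=0
\]
for $\sigma\in I_\ell$ and $\delta\in G_\ell$. So $G_\ell$ is upper triangular with respect to $(1-e,e)$, and $\delta\mapsto t(e\delta)$ is an unramified character of $G_\ell$.

\begin{theorem}\label{lifting}
Let $\T'$ be the $\Z_\ell$-algebra generated by the $T_r$, $r\neq p$, on $M_{\ell-1}(\G_0(p),\chi)$. If $t$ is ordinary, then there is a homomorphism $\T'\to B$ with $T_r\mapsto t(\Fr_r)$ for $r\neq\ell$ and $T_\ell\mapsto t(e\Fr)$.
\end{theorem}

For the proof we may assume that $B$ is local and generated by the values of $t$. We put $k=\ell-1$.

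\subsection{The irreducible case}

Suppose $t$ is residually the trace of an absolutely irreducible $\bar\rho$. Then $S=M_2(B)$, see \cite{BC}, Section~1.4. So $t$ is the trace of an ordinary deformation of $\bar\rho$ on which inertia at $p$ acts by $1\oplus\chi$.

The Serre weight, level and character of $\bar\rho$ are $k$, $p$ and $\chi$. By \cite{KW} it comes from a cusp form of this type, which is ordinary by \cite{Ed}, Theorem~2.6. Inertia at $\ell$ acts through $1$ and $\omega^{-1}$ with $\ell\geq5$, so $\bar\rho\not\simeq\bar\rho\otimes\omega^{(\ell-1)/2}$. Hence $\bar\rho$ stays absolutely irreducible over the quadratic subfield of $\Q(\zeta_\ell)$.

Under these hypotheses the universal ordinary deformation ring which is minimal at $p$ is a local component of Hida's Hecke algebra, by \cite{W2}, Theorem~3.3, and \cite{TW}. By Hida's control theorem its specialization in weight $k>2$ is the corresponding component in level $p$. There $T_\ell$ is congruent modulo $\ell$ to the Frobenius eigenvalue on the unramified quotient. This proves the theorem in this case.

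\subsection{The reducible case}

The only characters of $G$ unramified at $\ell$ are $1$ and $\chi$. Twisting by $\chi$ is an automorphism of $\T'$. So we may assume that $t$ reduces to $\psi+1$, where $\psi=\chi\omega^{-1}$.

\subsubsection{A graded deformation ring}

Let $\bR^\square$ classify the lifts $\rho=(\rho_{ij})$ of the representation $\psi\oplus1$ of $G$ such that
\[
\det\rho=\chi\kappa^{k-1},\qquad\rho(\iota)=\operatorname{diag}(-1,1),\qquad\rho_{21}|_{G_\ell}=0,\qquad\rho_{22}|_{I_\ell}=1.
\]
Conjugation by the diagonal torus gives a grading $\bR^\square=\prod_j\bR_j$, in which $\rho_{12}$ has degree $1$ and $\rho_{21}$ has degree $-1$.

We have $\operatorname{ad}^0=1\oplus\psi\oplus\psi^{-1}$. The local condition at $p$ is unobstructed, and its tangent space consists of the unramified classes. The one at $\ell$ is unobstructed because $H^2(\Q_\ell,\psi)=0$, and its tangent space is $H^1_{\rm ur}(\Q_\ell,\F_\ell)\oplus H^1(\Q_\ell,\psi)\oplus0$. By the usual obstruction theory (\cite{CHT}, Sections~2.2 and~2.3), generators of $\bR^\square$ are given by the Selmer group, and relations are bounded by the dual Selmer group. Both descriptions are equivariant for the torus.

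By the Greenberg-Wiles formula, the dimension of the Selmer group exceeds that of the dual Selmer group by $0$, $1$, $0$ for the summands $1$, $\psi$, $\psi^{-1}$. The first Selmer group is zero. Hence for some $m,n\geq0$,
\[
\bR^\square=A/(f_1,\dots,f_m,g_1,\dots,g_n),\qquad A=\Z_\ell[[x_0,\dots,x_m,y_1,\dots,y_n]],
\]
where the $x_i,f_i$ have degree $1$ and the $y_j,g_j$ have degree $-1$. We can take the $x_i$ to be values of $\rho_{12}$ and the $y_j$ to be values of $\rho_{21}$. The ring $\bR_0$ is topologically generated by the $x_iy_j$. Since $\rho_{21}(\delta)\rho_{12}(\g)=\rho_{22}(\delta\g)-\rho_{22}(\delta)\rho_{22}(\g)$ and $\rho_{22}(\g)=\tr\rho(e\g)$, it is generated by traces.

There is a homomorphism $\bR_0\to B$ taking $\tr\rho$ to $t$. Indeed, by \cite{BC}, Theorem~1.4.4 and Proposition~1.3.13, $S$ is a generalized matrix algebra $(S_{ij})$ for the idempotents $1-e,e$, and it embeds in $M_2(\mathcal B)$, where $\mathcal B$ is the graded ring
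\[
\mathcal B=\bigoplus_{j>0}\operatorname{Sym}^jS_{21}\;\oplus\;B\;\oplus\;\bigoplus_{j>0}\operatorname{Sym}^jS_{12}.
\]
Divide $\mathcal B$ by a power of its graded maximal ideal which meets $B$ in zero. We obtain a graded homomorphism from $\bR^\square$ to the quotient, and we take its part of degree zero.

\subsubsection{Flatness}

We use the following theorem of Pan (\cite{Pan}, Section~5.1), which builds on \cite{SW}. Let $\psi$ be odd and non-trivial on $G_\ell$. Then the universal ring for pseudodeformations of $1+\psi$ which are unramified outside a fixed finite set, have fixed de Rham determinant, and are reducible on $G_\ell$, is finite over the Iwasawa algebra of one of the two inertial characters. Our inertial characters are fixed, so $\bR_0$ is finite over $\Z_\ell$.

\begin{lemma}
The ring $\bR_0$ has no $\ell$-torsion.
\end{lemma}

\begin{proof}
If $n=0$, then $\bR_0=\Z_\ell$. Let $n>0$, and let $\mathcal K_\bullet$ be the part of degree zero of the Koszul complex of the $f_i,g_j$. Then $H_0(\mathcal K)=\bR_0$, and $\mathcal K_i$ is a sum of $A_0$-modules $A_{b-a}$ with $a+b=i$, $0\leq a\leq m$ and $0\leq b\leq n$.

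We claim that $\overline{\mathcal K}_i$ has depth at least $i$ over $\overline A_0$. We may compute local cohomology in the polynomial ring $\F_\ell[x,y]$, where the maximal ideal of the invariants generates $(x)\cap(y)$. By the Mayer-Vietoris sequence, $H^j_{(x)\cap(y)}$ is a quotient of $H^j_{(x)}\oplus H^j_{(y)}$ for $j<m+n$. The first summand is non-zero only for $j=m+1$ and lives in degrees $\leq-m-1$. The second is non-zero only for $j=n$ and lives in degrees $\geq n$. So $\overline A_j$ has depth at least $m+n$ for $-m\leq j<n$, and $\overline A_n$ has depth at least $n$. As $A_n$ occurs only in $\mathcal K_n$, the claim follows.

The homology of $\overline{\mathcal K}$ consists of finitely generated modules over the finite ring $\overline\bR_0$. By the acyclicity lemma \cite{PS}, a bounded complex with homology of finite length whose $i$-th term has depth at least $i$ is exact in positive degrees. So $H_1(\overline{\mathcal K})=0$. This group surjects onto $\bR_0[\ell]$.
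\end{proof}

\subsubsection{The generic fiber}

Consider a point of $\bR_0[1/\ell]$ at which the pseudocharacter is irreducible. The associated representation is odd and ordinary with distinct residual characters at $\ell$, so it is modular by \cite{SW}. It is crystalline since $k>2$, and it has conductor $p$. So it comes from a newform in $S_k(\G_0(p),\chi)$. This form has no complex multiplication, as no imaginary quadratic field is unramified outside $p$. Hence $H^1_f(\Q,\operatorname{ad}^0)=0$ by \cite{NT}, Theorem~5.4. A tangent vector of $\bR_0[1/\ell]$ gives a first order deformation which is ordinary, hence crystalline, and whose class is unramified elsewhere. So the tangent space is zero.

At a reducible point the $\rho_{ii}$ are characters, necessarily $\chi\kappa^{k-1}$ and $1$. This is the point of an Eisenstein series. A linear form on the fiber of $\bR_{-1}$ at this point turns $\rho_{21}/\rho_{11}$ into a cocycle with values in $\Q_\ell(\chi\kappa^{1-k})$ which vanishes on $G_\ell$. By Soul\'e's theorem $H^2(\OO[1/\ell],\Q_\ell(k))=0$ \cite{So} and Poitou-Tate duality, it is a coboundary. It vanishes at $\iota$, so it is zero. As $\bR_{-1}$ is generated by the $y_j$, its localization at the point is zero. So the $\rho_{ii}$ are characters with values in the local ring, and $\rho_{22}$ is trivial because it is unramified at $\ell$. The local ring is therefore $\Q_\ell$.

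Thus $\bR_0$ is flat and reduced, and its points come from eigenforms in $M_k(\G_0(p),\chi)$. With $\alpha=\rho_{22}(\Fr)$, the rules $T_r\mapsto\tr\rho(\Fr_r)$ and $T_\ell\mapsto\alpha+\chi(\ell)\ell^{k-1}\alpha^{-1}$ therefore define a homomorphism $\T'\to\bR_0$. Composing with $\bR_0\to B$ completes the proof of Theorem~\ref{lifting}.

\section{An Artin-Schreier approach for the ordinary classes}

In this section we prove

\begin{proposition}\label{ordinary}
If $\la\in\fK$ is killed by an ordinary maximal ideal, then $\la$ is a multiple of $a_0$.
\end{proposition}

This implies Theorem~\ref{onto}. Indeed, if the $\T^+$-module $\fK$ is not zero, then it contains some $\la\neq0$ killed by a maximal ideal. By Propositions~\ref{split} and~\ref{inert} this ideal is ordinary. So $a_0\in\fK$, contrary to Lemma~\ref{killtheta}.

\subsection{The series $g_c$}

Let $\overline H{}^{\rm ord}$ be the largest submodule of $\overline H$ on which $T_\ell$ is invertible, and choose $d>0$ with $T_\ell^{2d}=1$ on it. Let $c\in P^\pm$ with $[c]\in\overline H{}^{\rm ord}$. By Lemma~\ref{duality} there is a unique $m=(V^{2d}-1)c+O(q)$ in $\overline W{}^\pm$. Since $V^{2d}-1$ is bijective on $q\F_\ell[[q]]$, there is a unique series $g_c=c+O(q)$ with
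\begin{equation}\label{AS}
g_c^{\ell^{2d}}-g_c=(V^{2d}-1)g_c=m.
\end{equation}
It has the sign of $c$. By uniqueness, $c\mapsto g_c$ is linear and commutes with all $\tau_r$, including $V$. If $[c]=0$, then $g_c\in\overline W$.

Let $\calM$ be the space of reductions of forms of weight divisible by $\ell-1$. It is stable under $U$, $V$ and the $\tau_r$. Its elements are rational functions on $Y_1(p)_{\F_\ell}$.

\begin{lemma}\label{rational}
If $c\in P^+$ and $g_c\in\calM+\F_\ell$, then $[c]$ is a multiple of $a_0$.
\end{lemma}

\begin{proof}
The rational function $g_c+c_0\in\calM$ satisfies the monic equation \eqref{AS}, so it is regular on $Y_1(p)_{\F_\ell}$. Apply Lemma~\ref{duality}.
\end{proof}

\begin{lemma}\label{match}
If $[c]\in\fK\cap\overline H{}^{\rm ord}$, then $l_{F_c}(\ell^j\OO)\equiv a_{\ell^{2j}}(g_c)$ for all $j\geq0$.
\end{lemma}

\begin{proof}
Let $\delta_j(c)\in\F_\ell$ be the difference, and put $\delta_j=0$ for $j<0$. It is linear in $c$, and by \eqref{exponents} it depends only on $[c]$. By \eqref{heckeb}, for integral $\fa$,
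\[
b_{T(\ell\OO)F}(\fa)=\sum_{\mathfrak e\mid\ell}\Nm(\ell/\mathfrak e)\,b_F(\fa\ell/\mathfrak e^2).
\]
If $\ell\mid\fa$, then by \eqref{lb} the same formula holds with $l$ in place of $b$, so that $l_{T(\ell\OO)F}(\fa)\equiv l_F(\fa/\ell)$. For $\fa=\OO$ we find
\[
l_{T(\ell\OO)F}(\OO)=\ell^2b_F(\ell\OO)=\ell^2l_F(\ell\OO)+\ell\,l_F(\OO)\equiv0.
\]
Hence $\delta_j(V^2c)=\delta_{j-1}(c)$ for all $j$. So $\delta_j(c)=\delta_j(V^{2d}c)=\delta_{j-d}(c)$, and the lemma follows by induction.
\end{proof}

From now on $\la=[c]$ is as in Proposition~\ref{ordinary}, with $c$ supported on split primes other than $\ell$. We write $F=F_c$ and $g=g_c$.

\subsection{A holomorphic Hilbert modular form}

We index the Fourier coefficients $w(\fa)$ of a Hilbert modular form of parallel weight $k$ by integral ideals. The Hecke operators are then $(T_k(\fr)w)(\fa)=w(\fa\fr)+\Nm\fr^{k-1}w(\fa/\fr)$.

\begin{proposition}\label{hilbert}
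There is a holomorphic Hilbert modular form $w$ for $\G$ over $\Z_\ell$, of weight $k>0$ divisible by $2(\ell-1)$, with $w(\fa)\equiv l_F(\ell\fa)$ for all $\fa$.
\end{proposition}

\begin{proof}
Remove from the ordinary locus in characteristic $\ell$ the finitely many points with automorphisms other than $\pm1$. The completion of the coarse space of $\calX$ along what remains is a smooth formal scheme over $\Z_\ell$. Division by the connected part of the $\ell$-torsion defines a lift $\varphi$ of its absolute Frobenius. It is finite and flat of degree $\ell^2$, and it acts on expansions by $V$, see \cite{Ka2}, Section~1.11.

The Kodaira-Spencer map of the Tate object is an isomorphism, so the trace along $\varphi$ can be computed in $\calN_\fb$. There it is $\ell^2U$, where $U\sum x_\nu q^\nu=\sum x_{\ell\nu}q^\nu$. Thus $\calL$ and $U$ are induced by operations on the completed local ring at the generic point of the special fiber. We claim that $U\calL(F)$ is regular modulo $\ell$.

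Let $r\neq\ell$ be split. We have $C_r=T(\fr)C_1$, and $C_1$ is the image of $E\mapsto E\otimes\OO$. So $\calC_r$ is the image of a finite morphism from $Y_0(r)$, whose value at an elliptic curve $E$ with level structure is isogenous to $E\otimes\OO$ by an isogeny of degree prime to $\ell$. This morphism commutes with the Frobenius lifts, and the one on $Y_0(r)$ has degree $\ell$. Hence $\varphi_*\calC_r=\ell\,\calC_r$.

On a small affine open set $\operatorname{Spf}\mathcal A$ write $F=ff_1^\ell$, where the divisor of $f$ is a combination of these $\calC_r$. Then $\calL(F)\equiv\calL(f)$ modulo $\ell$. The norm $N_\varphi f$ along $\varphi$ has divisor $\ell\dv f$ and is congruent to $f^\ell$. So $f^\ell/N_\varphi f\in1+\ell\mathcal A$, and
\[
\ell^2U\calL(f)=\frac1\ell\log\frac{f^{\ell^2}}{(N_\varphi f)^\ell}=\log\frac{f^\ell}{N_\varphi f}\in\mathcal A.
\]
As $U\calL(f)$ is integral at the generic point, it lies in $\mathcal A$. This proves the claim.

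By normality the reduction of $U\calL(F)$ is regular on the whole ordinary locus. Multiply it by a large even power of the Hasse invariant. By the Koecher principle and the ampleness of the Hodge bundle on the minimal compactification \cite{Ra,Ch}, the product lifts to a form $w$ as required.
\end{proof}

\subsection{The Hecke algebra of $g$}

We now consider Laurent series modulo constants. Let $\calR$ be the polynomial ring over $\F_\ell$ in $U$ and in the $S_r=\chi(r)r^{-1}\tau_r$ for $r\nmid\ell p$. These are the Hecke operators in weights divisible by $\ell-1$. We grade $\calR=\calR^+\oplus\calR^-$ by giving $S_r$ the sign $\chi(r)$ and $U$ the sign $\chi(\ell)$. Let $\calR$ act on $\overline H{}^{\rm ord}$ through $\chi(r)r^{-1}T_r$ and $T_\ell^{-1}$. Since $UV=1$, the map $[c']\mapsto g_{c'}$ from $\overline H{}^{\rm ord}$ to series modulo $\calM$ is $\calR$-linear.

By \eqref{AS} we have $g-U^{2d}g=U^{2d}m$. For large $j$ the series $U^jm$ is the reduction of a holomorphic form of weight $\ell-1$, by Lemma~\ref{qp}. So the sequence $U^{2dj}g$ takes only finitely many values. For all sufficiently divisible $N$ the series
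\[
u=U^{2N}g
\]
is therefore independent of $N$. It is a power series of sign $+$, with $U^{2N}u=u$ and $u-g\in\calM$.

The operator $V^{2N}-1$ is injective and maps $\calR u+\calM$ into $\calM$. So Lemma~\ref{qp} gives
\begin{equation}\label{noqp}
\text{a series in $q^p$ which lies in $\calR u+\calM$ is zero.}
\end{equation}
It also shows that $(V^{2N}-1)u$ is the reduction of a holomorphic form. Hence the $S_r$ act on $u$ through a classical Hecke algebra of level $p$ and character $\chi$. It follows that
\[
B=\calR/\operatorname{Ann}(u)
\]
is finite and carries a pseudocharacter $t$ of $G$ with $t(\Fr_r)=S_r$ and determinant $\chi\omega^{-1}$.

By \eqref{noqp} the pairing $(x,x')\mapsto a_1(xx'u)$ on $B$ is non-degenerate. Since $a_1(\calR^-u)=0$, we get a grading $B=B^+\oplus B^-$ with orthogonal summands. Put $\alpha=t(e\Fr)\in B^{\chi(\ell)}$.

\begin{lemma}\label{even}
The element $\alpha$ is a unit, and $U/\alpha$ has odd order. The algebra $B^+$ is generated by $U^2$ and the $S_r$ with $r$ split. The $B^+$-module $B^-$ is generated by the $t(\delta)$ with $\delta\notin G_K$.
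\end{lemma}

\begin{proof}
The annihilator $J\subset\calR$ of $\la$ is homogeneous, and $Ju\subset\calM$. By Lemma~\ref{qp}, $Ju$ consists of reductions of holomorphic forms. So a maximal ideal of $B$ which does not contain $J$ comes from an ordinary eigenform of weight divisible by $\ell-1$. At a maximal ideal containing $J$, the residual representation is the dual of $\bar\rho_f$ for an ordinary eigenform $f$ of weight $2$, and $U$ becomes $a_\ell(f)^{-1}$. In both cases $U\equiv\alpha$ by Deligne's theorem. So $U/\alpha$ is unipotent, and its order is a power of $\ell$.

Hence $U/\alpha$ is a power of $U^2/\alpha^2$. Now $B$ is generated by $U/\alpha\in B^+$ and the values of $t$. By \eqref{trace} and Chebotarev's theorem, the even part of the algebra of traces is spanned by the $S_r$ with $r$ split, and its odd part by the $t(\delta)$ with $\delta\notin G_K$.
\end{proof}

\begin{lemma}\label{isordinary}
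The pseudocharacter $t$ is ordinary, and $U=\alpha$.
\end{lemma}

\begin{proof}
Let $\mathcal H$ be the polynomial ring over $\Z_\ell$ in $T_k(\ell\OO)$ and in the $T_k(\fr)$ for $\fr$ dividing a split prime $r\neq\ell$. We map it to $B^+$ by sending these to $U^2$ and $S_r$. By Lemma~\ref{even} this map is onto.

Let $w_0$ be the ordinary projection of $T_k(\ell\OO)^{N-1}w$. For $N$ large, $w_0(\fa)\equiv l_F(\ell^N\fa)$. By \eqref{heckeb}, replacing $F$ by $T(\fr)F$ acts on these coefficients as $rT_k(\fr)$ modulo $\ell$, and it replaces $g$ by $rS_rg$. So Lemma~\ref{match} gives
\[
(xw_0)(\OO)\equiv a_1(xu)\qquad(x\in\mathcal H).
\]
By non-degeneracy, the annihilator of $w_0$ maps to zero in $B^+$. Hence $B^+$ is a quotient of the reduced algebra $\mathbf T$ through which $\mathcal H$ acts on the ordinary Hilbert modular forms of weight $k$.

By \cite{W1}, the Galois representation of an ordinary eigenform is, at each $\fl\mid\ell$, an extension of an unramified character by a character equal to $\kappa^{k-1}$ on inertia. The Frobenius eigenvalue $\alpha_\fl$ of the former satisfies $T_k(\fl)=\alpha_\fl+\Nm\fl^{k-1}\alpha_\fl^{-1}$. For Eisenstein series this is clear. The traces define a pseudocharacter $G_K\to\mathbf T$, which lifts $t|_{G_K}$ by Chebotarev's theorem. Identities in $\mathbf T$ can be checked on eigenforms. So \eqref{ord} holds for $\g\in G_K$.

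Let $\xi=(\sigma-\omega^{-1}(\sigma))(\sigma'-1)$ and $\g,\delta\notin G_K$. Then $t(\g\xi)\in B^-$, and by \eqref{trace}
\[
t(\delta)t(\g\xi)=t(\delta\g\xi)+\det(\delta)\,t(\delta^{-1}\g\xi)=0.
\]
By Lemma~\ref{even}, $t(\g\xi)B^-=0$. The pairing on $B^-$ is non-degenerate, so $t(\g\xi)=0$. Thus $t$ is ordinary. Note that we have not assumed irreducibility over $K$.

Finally, $\alpha_\fl$ is the trace of $e\Fr_\fl$, with $e$ conjugated to the place $\fl$. So it is a unit of $\mathbf T$, and $T_k(\ell\OO)\equiv\prod_\fl\alpha_\fl$ modulo $\ell\mathbf T$. If $\ell$ splits, both $\alpha_\fl$ map to $\alpha$. If $\ell$ is inert, $\alpha_\fl$ maps to $t(e\Fr^2)=\alpha^2$. So $U^2=\alpha^2$, and $U=\alpha$ since $U/\alpha$ has odd order.
\end{proof}

\subsection{Proof of Proposition~\ref{ordinary}}

By Lemma~\ref{isordinary} and Theorem~\ref{lifting} there is a homomorphism $\T'\to B$ with $T_r\mapsto S_r$ and $T_\ell\mapsto U$. Compose it with $x\mapsto a_1(xu)$, and lift the result to a linear form $\T'\to\Z_\ell$. This linear form is $T\mapsto a_1(Tf)$ for some $f\in M_{\ell-1}(\G_0(p),\chi)$ with coefficients in $\Q_\ell$. For $p\nmid n$ the coefficient $a_n(f)$ is integral and reduces to $a_n(u)$.

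If $f$ were not integral, then a multiple of it would reduce to a non-zero series in $q^p$, against Lemma~\ref{qp}. So $f$ has a reduction $\bar f\in\calM$, and $u=\bar f$ by \eqref{noqp}. Hence $g\in\calM+\F_\ell$. By Lemma~\ref{rational}, $\la$ is a multiple of $a_0$. This proves Proposition~\ref{ordinary}, and with it Theorems~\ref{onto} and~\ref{main}.

\end{document}
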